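# Hidden symmetries of N-electron parabolic quantum dots in a magnetic field: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when $N$ Coulomb-interacting electrons in a three-dimensional parabolic dot have a hidden symmetry, for every $N\ge2$, every shape of the confinement, and every strength and direction of a uniform magnetic field. The classical motion is Liouville integrable with meromorphic integrals if and only if $N=2$ and the effective confinement is axially symmetric about the field with frequency ratio 1/2, 1 or 2. Except for two electrons at the ratios 1/2 and 2, every classical or quantum integral or ladder operator of finite order is a polynomial in the center-of-mass variables, the energy and the angular momentum. Both results hold at each fixed nonzero interaction strength.

PACS number(s): 02.30.Ik, 03.65.Ge, 45.20.Jj, 73.21.La

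The harmonic oscillator and the Coulomb problem each have more conserved quantities than their geometry requires. In a quantum dot the two potentials act together, and a magnetic field tunes the oscillator frequencies. One may therefore ask for which dots and fields a hidden symmetry survives.

For two electrons in an axially symmetric dot with the field along the axis, Simonović and Nazmitdinov [1] found integrable motion at $\omega_z/\omega_\rho=1/2,1,2$, with integrals known from the Paul trap [2] and the van der Waals problem [3]. They traced a singlet-triplet degeneracy to the integral at the ratio 2. The separable cases were studied further in Ref. [4]. The evidence against other ratios in Ref. [1] was numerical. Dunajski, Maciejewski and Przybylska [5] later proved, by differential Galois theory, that no other ratio is Liouville integrable. Related theorems cover planar Kepler problems with a gyroscopic term [6,7] and three unconfined charges [8].

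In the present paper we complete the classification for tilted fields, deformed dots and any number of electrons, and we extend it to quantum symmetry operators of any order. The Galois method needs a particular solution of the interacting problem, which is not at hand in a tilted field. We use instead integrals of the Coulomb potential along closed contours in complex time. Such obstructions go back to Kozlov's complex version of Poincaré's method [9]; see also Refs. [10,11]. To reach a fixed interaction strength we combine them with invariant measures on a Grassmannian, a device borrowed from Furstenberg [12].

In units $\hbar=m^*=1$, the orbital Hamiltonian is

$$H=H_0+\lambda\sum_{i<j}\frac1{r_{ij}},\qquad H_0=\sum_{j=1}^Nh(\xi_j),\tag{1}$$

$$h=\tfrac12(\mathbf p+W\mathbf r)^2+\tfrac12\mathbf r\cdot K\mathbf r=\tfrac12\mathbf p^2+\mathbf p\cdot W\mathbf r+\tfrac12\mathbf r\cdot Q\mathbf r .\tag{2}$$

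Here $\xi=(\mathbf r,\mathbf p)$, $\xi_{ij}=(\mathbf r_{ij},\mathbf p_{ij})=(\xi_i-\xi_j)/\sqrt2$, and $\lambda\ne0$ is real. The confinement $K$ is any positive definite matrix, $W\mathbf r=-\boldsymbol\omega_L\times\mathbf r$ with $\boldsymbol\omega_L$ the Larmor vector, and $Q=K-W^2$ is the effective confinement. The center-of-mass (CM) motion separates [13], $H=H_{\rm CM}+H_{\rm rel}$. We write $\mathbf L$ for the angular momentum of the relative motion, $\mathbf l=\mathbf r\times\mathbf p$, and $h_Q=h-\mathbf p\cdot W\mathbf r$.

Every dot belongs to one of five classes:

- (a) $[Q,W]\neq0$, that is, the field is not a symmetry axis of the dot.
- (b) $W=0$ and $Q$ has three distinct eigenvalues.
- (c) $Q={\rm diag}(\omega_\rho^2,\omega_\rho^2,\omega_z^2)$, the field is zero or along $z$, and $\omega_z/\omega_\rho\ne1/2,1,2$.
- (d) The same, with $\omega_z/\omega_\rho=2$ or $1/2$.
- (e) $Q$ is a multiple of the identity.

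We shall prove two statements.

**(I)** *The Hamiltonian (1) has $3N$ independent integrals in involution, meromorphic in the complex variables $\xi_j$ and $r_{ij}\neq0$, if and only if $N=2$ and the dot is of class (d) or (e).*

**(II)** *Exclude $N=2$ in class (d). Let $F$ be a polynomial in the momenta, or a differential operator, with smooth coefficients on a connected open set of collision-free configurations. Suppose that for some constant $\Omega$*

$$\{F,H\}=i\Omega F\qquad\text{or, respectively,}\qquad[H,F]=\Omega F.\tag{3}$$

*Then $F$ is a polynomial in the CM coordinates and momenta and $H_{\rm rel}$, together with $L_z$ in classes (c), (d) and $\mathbf L$ in class (e).*

Integrals of motion correspond to $\Omega=0$. The "if" part of (I) is known: the CM is an oscillator, and $H_{\rm rel}$ and $L_z$ are completed by $\mathbf L^2$ or by the quadratic and quartic integrals of Refs. [1–3,5].

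Both proofs use the following functions on $\mathbb C^6$. Let $\phi_t$ be the linear flow of $h$, and put $s(t)=\mathbf r(t)\cdot\mathbf r(t)$, with the bilinear scalar product. For a closed contour $\gamma$ enclosing an even number of zeros of this entire function, define the *period*

$$\Pi_\gamma(\xi)=\oint_\gamma s(t)^{-1/2}\,dt .\tag{4}$$

It is locally holomorphic, homogeneous of degree $-1$, and commutes with $h$. Writing $\mathbf r(t)=e^{tW}\mathbf x(t)$, we have

$$s=\mathbf x^2,\qquad\ddot{\mathbf x}=-e^{-tW}Qe^{tW}\mathbf x,\qquad\mathbf x(0)=\mathbf r,\quad\dot{\mathbf x}(0)=\mathbf p.$$

In classes (a)–(d) we compute the periods near a trajectory on which $s$ has a fourfold zero. Take the null vectors

$$\mathbf n(\zeta)=\big(\tfrac12(1-\zeta^2),\ \tfrac i2(1+\zeta^2),\ \zeta\big).$$

The only nonzero products among $\mathbf n,\mathbf n',\mathbf n''$ are $\mathbf n'^2=1$ and $\mathbf n\cdot\mathbf n''=-1$. Put $m_\nu=\mathbf n\cdot Q^\nu\mathbf n$ and $q=m_1$. A symmetric form vanishing on all null vectors is a multiple of the identity, so $q\not\equiv0$. For small $\delta>0$ introduce coordinates by

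$$\mathbf p=\sigma\mathbf n-\delta^2e\,\mathbf n''/\sigma,\qquad\mathbf r=\delta\theta\,\mathbf p+(\delta^2\ell\,\mathbf n'-\delta^3u\,\mathbf n'')/\sigma .\tag{5}$$

Then $\mathbf r\cdot d\mathbf p=\delta^3(\theta\,de+u\,d\ln\sigma)+\delta^2\ell\,d\zeta$. With $A=-\sigma^2q/3$, define

$$E=e-\tfrac32A\theta^2,\quad y=A^{-1/2},\quad v=A^{1/2}(u+A\theta^3),\quad k=-q\ell^2/3 .\tag{6}$$

In the variables $(\theta,E,y,v,k,\zeta)$ the limit $\{\,,\}_0$ of $\delta^3\{\,,\}$ has only the nonzero entries $\{\theta,E\}_0=\{y,v\}_0=1$. A hat will denote the leading coefficient of an expansion in $\delta$. Equation (2) gives

$$\hat h=E+\ell\,\mathbf n\cdot W\mathbf n'=E+\beta(\zeta)\sqrt k.\tag{7}$$

The leading coefficient of a period commutes with $\hat h$, so it is independent of $\theta$ and can be read off at $\theta=0$.

At $t=0$ we have $s=\mathbf r^2$, $\dot s=2\mathbf r\cdot\mathbf p$ and $\ddot s=2(\mathbf p^2-\mathbf r\cdot Q\mathbf r)$. For $t=\delta(T-\theta)$ the third derivative of $s$ is $24\delta AT+O(\delta^2)$. Hence

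$$s=\delta^4\big(AT^4+2ET^2+2vyT+k/A\big)+O(\delta^5).\tag{8}$$

The periods around pairs of these four zeros, multiplied by $\delta$, tend to the periods of an elliptic curve with Weierstrass invariants

$$g_2=k+\tfrac13E^2,\qquad g_3=\tfrac13kE-\tfrac1{27}E^3-\tfrac14v^2 .\tag{9}$$

Two independent periods determine $g_2$ and $g_3$ locally.

A third period, $\Pi_0$, is taken along a small fixed circle around all four zeros. It is holomorphic near $\xi=(0,\sigma\mathbf n)$, and we omit its factor $2\pi i$. At $\delta=0$,

$$s=At^4\Big(1+\frac{q_1}{2q}\,t+\dots\Big),\qquad q_1=\mathbf n\cdot[Q,W]\mathbf n,$$

so that $\Pi_0=-yq_1/4q$.

If $[Q,W]=0$, then $\mathbf x=\cos(t\sqrt Q)\,\mathbf r+Q^{-1/2}\sin(t\sqrt Q)\,\mathbf p$. Time reversal shows that $\Pi_0$ is odd in $\mathbf r$. At $\theta=0$ we therefore have, up to $O(\delta^4)$,

$$\Pi_0=-\sigma\,\mathop{\rm Res}_{t=0}\ \frac{\mathbf r\cdot\big(t-\frac23Qt^3+\frac2{15}Q^2t^5-\dots\big)\mathbf n}{\big[At^4\big(1-\frac2{15}bt^2+\frac{m_3}{105q}t^4-\dots\big)\big]^{3/2}}=-\sigma y^3\,\mathbf r\cdot\mathcal M\mathbf n,$$

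$$\mathcal M=\frac2{15}(Q^2-bQ)+\frac{b^2}{30}-\frac{m_3}{70q},\qquad b=\frac{m_2}q .\tag{10}$$

Note that $\mathbf n'\cdot\mathcal M\mathbf n=qb'/15$. In an axial dot $b=\omega_\rho^2+\omega_z^2$, $Q^2-bQ=-\omega_\rho^2\omega_z^2$ and $m_3/q=b^2-\omega_\rho^2\omega_z^2$. Then $\mathcal M$ is the number

$$M=\frac{(4\omega_\rho^2-\omega_z^2)(\omega_\rho^2-4\omega_z^2)}{210},\tag{11}$$

whose zeros are exactly the two nonspherical ratios of Ref. [1]. Altogether,

$$\hat\Pi_0=\begin{cases}c\,y,\quad c=-q_1/4q,&\text{(a)}\\ c\,y^3,\quad c=-\ell qb'/15,&\text{(b)}\\ -Mvy^4.&\text{(c)}\end{cases}\tag{12}$$

In class (a), $c(\zeta)$ is not constant. Otherwise the real symmetric matrix $[Q,W]$ would be a combination of $Q$ and $1$. It is trace-orthogonal to both, so it would vanish.

In class (b), $b$ is not constant, since $Q$ satisfies no quadratic equation. Moreover, $c^2/k=-qb'^2/75$ is not constant. Indeed, in the principal axes $b$ is even in $\zeta$ and $q(0)\neq0$, so this nonzero function vanishes at $\zeta=0$.

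In class (e), in units with $Q=1$,

$$s=h_Q-(h_Q^2-\mathbf l^2)^{1/2}\cos2(t-t_0).\tag{13}$$

For real $\xi$ a contour around two conjugate zeros gives an imaginary period, which stays regular as $\mathbf l^2\to0$. A contour around two zeros differing by $\pi$ gives the real period $2\int_0^\pi s^{-1/2}dt$, which diverges logarithmically. These two elliptic periods locally determine $h_Q$ and $\mathbf l^2$.

We now prove (I). Suppose that the $3N$ integrals exist. At almost every point $\Xi$ of the complex phase space, their Hamiltonian vectors span a Lagrangian plane. The dilation $\Xi\to\eta\Xi$ replaces $\lambda$ by $\epsilon=\eta^3\lambda$. We thus have such a field of planes $\Lambda_\epsilon(\Xi)$ for arbitrarily small real $\epsilon$. Nothing is assumed about its behavior as $\epsilon\to0$.

Fix a small ball $B$ around a generic point, where the zeros of $s$ belonging to different pairs are distinct. Choose finitely many thin contours through $t=0$, each enclosing an even number of zeros of one pair only. Integrating the equations of motion along such a contour gives a holomorphic canonical map

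$${\rm id}+\epsilon X_\Pi+O(\epsilon^2),\qquad\Pi=\Pi_\gamma(\xi_{ij}),\tag{14}$$

where $X_f$ denotes the Hamiltonian vector field of $f$. All distances return to their original branches. The map therefore preserves the integrals and hence $\Lambda_\epsilon$. It also preserves Lebesgue measure.

Let $\mu_\epsilon$ be the image of Lebesgue measure under $\Xi\mapsto(\Xi,\Lambda_\epsilon(\Xi))$. The Grassmannian of Lagrangian planes is compact, so along a sequence $\epsilon\to0$ there is a weak limit $\mu=d\Xi\,\mu_\Xi$, with each $\mu_\Xi$ a probability measure. Divide the invariance relation for the map (14) by $\epsilon$ and pass to the limit. For every smooth test function $\varphi(\Xi,\Lambda)$ of compact support this gives

$$\int\tilde X_f\varphi\,d\mu=0,\tag{15}$$

where $f=\Pi$ and $\tilde X_f$ is the lift of the real-time flow to planes. Equation (15) is preserved by commutators. It thus holds for all $f$ in the real Lie algebra $\mathfrak g$ generated by the chosen periods.

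It follows that, for almost every $\Xi$, the measure $\mu_\Xi$ is invariant under the linearized flow of every $f\in\mathfrak g$ with $df(\Xi)=0$. To see this, choose $f_a\in\mathfrak g$ whose fields form, near a generic point, a real basis for the fields of $\mathfrak g$. Write $X_f=\sum c_aX_{f_a}$ with real analytic functions $c_a$. All these fields are divergence free, so $\sum X_{f_a}c_a=0$. Applying Eq. (15) to the functions $c_a\varphi$ shows that it also holds for $\tilde X_f-\sum c_a\tilde X_{f_a}$. This field is tangent to the Grassmannian, and at $\Xi$ it is the linearized field of $f-\sum c_a(\Xi)f_a$. Letting $f$ run over a countable spanning set of $\mathfrak g$ proves the assertion.

The singularities of the periods supply such critical functions. Where two zeros of $s$ merge, a period whose cycle intersects the vanishing cycle diverges logarithmically. Let $\Gamma,\Pi\in\mathfrak g$, and let $\psi_\tau$ be the complex-time flow of $\Gamma$. We call $\tau_0(\Xi)$ a *hitting time* if two conditions hold:

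- Along the segment $[0,\tau_0]$ the first singularity of $\Pi\circ\psi_\tau$ is at $\tau_0$. It has the form $a\ln(\tau-\tau_0)$ plus a holomorphic function, with $a$ holomorphic and nonzero.
- Along the conjugate segment $[0,\bar\tau_0]$ there is no singularity.

Let $j(\tau)$ be the pair formed by the gradient and the Hessian of $\Pi\circ\psi_\tau$ at $\Xi$. Its Taylor coefficients at $\tau=0$ lie in the real space $J$ of such pairs for functions in $\mathfrak g$. Let $\Theta$ be a complex linear functional whose real part vanishes on $J$. Then

$$\Theta(j(\tau))=-\overline{\Theta(j(\bar\tau))},$$

so $\Theta(j(\tau))$ stays bounded as $\tau\to\tau_0$. On the other hand, $(\tau-\tau_0)^2j(\tau)\to(0,-a\,d\tau_0\otimes d\tau_0)$. Every such $\Theta$ therefore annihilates $(0,d\tau_0\otimes d\tau_0)$, and this pair belongs to $J$.

The corresponding linear flow is a shear along $X_{\tau_0}$. A Lagrangian plane not containing $X_{\tau_0}$ converges under the shear to one that does, so it is not recurrent. By Poincaré's recurrence theorem, $\mu_\Xi$-almost every plane contains $X_{\tau_0}$. As the planes are Lagrangian, we obtain our criterion: *in an integrable dot, any hitting times defined on a common open set are in involution.*

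Let $N=2$ and the class be (a), (b) or (c). Take $\Gamma=\Pi_0$ and first set $\delta=0$. The flow of Eq. (12) fixes $E$, $k$ and $\zeta$, and it moves a variable $w$ with constant velocity $C$:

- in class (a), $w=v$ and $C\propto c$;
- in class (b), $w=v$ and $C\propto cy^2$;
- in class (c), $w=v^{3/4}$ and $C\propto(vy^4)^{3/4}$.

The discriminant $g_2^3-27g_3^2$ has simple zeros at $v=\pm v_+,\pm v_-$, where

$$v_\pm^2=4\big[\tfrac13kE-\tfrac1{27}E^3\pm(g_2/3)^{3/2}\big].\tag{16}$$

Each of them is reached along a straight segment in the $w$ plane. The singular points $w_j$, to which we add $w=0$ in class (c), form a finite set. The times $(w_j-w)/C$ are translated rigidly when the initial point moves along the flow. For a generic initial point, no two of these times and their conjugates lie on one ray from the origin. Hence $v_+$, $-v_+$ and $v_-$ give three hitting times.

These times determine $w/C$, $w_+/C$ and $w_-/C$, where $w_\pm$ corresponds to $v_\pm$. They are independent, because $v_+/v_-$ is a nonconstant function of $k/E^2$.

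They are also independent of $\hat h$. All three stay fixed under $(E,k,v)\to(\kappa^2E,\kappa^4k,\kappa^3v)$, provided $C$ is rescaled like $w$. In classes (b) and (c) this is achieved at fixed $\zeta$ through $y$, and then $\hat h\to\kappa^2\hat h$. In class (a) it is achieved through $\zeta$. The derivative of $\hat h$ at $\kappa=1$ is then $2E$ plus $\sqrt k$ times a function of $\zeta$, which does not vanish identically.

Simple zeros, regularity along compact segments and functional independence all persist for small $\delta>0$. The three hitting times commute with $h$, since $\Pi_0$ and the singular locus are invariant under $\phi_t$. By the criterion they would also commute with each other. Four independent functions on $\mathbb C^6$ cannot be in involution, so the dot is not integrable.

Now let $N\ge3$, in any class. Equation (8) or (13) provides a patch $\Sigma$ of a hypersurface on which $s$ has an ordinary double zero. There one period $\Pi$ has a logarithmic singularity, while the period $\Gamma$ around the merging zeros is holomorphic and nonzero. By homogeneity we may take $\Sigma$ to be conical. Its points have the form $\phi_{-t}(a_1\mathbf n,\,a_2\mathbf n+a_3\mathbf n')$.

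A local equation of $\Sigma$ is $\Delta=0$, with $\Delta$ the critical value of $s$. On $\Sigma$ its Hamiltonian vector is proportional to

$$X(t,\zeta)=\phi_{-t}\big(0,\mathbf n(\zeta)\big).\tag{17}$$

These vectors span $\mathbb C^6$ as $(t,\zeta)$ ranges over any open set. We can thus choose $\xi_{12},\xi_{13}\in\Sigma$ whose vectors $X'$ and $X''$ have a nonzero symplectic product, that is,

$$\{\Delta(\xi_{12}),\Delta(\xi_{13})\}\neq0 .\tag{18}$$

Take $\xi_{12}$ so small that $\Gamma$ is holomorphic at $\xi_{23}=\xi_{13}-\xi_{12}$.

For a generic such choice, the flow of $\Gamma(\xi_{23})$ is transversal to both hypersurfaces. Indeed, moving $\xi_{13}$ within $\Sigma$ covers the hyperplane skew-orthogonal to $X''$. Moving $\xi_{12}$ along $X'$ leaves that hyperplane and does not change the parameters $(t',\zeta')$ of $X'$. Hence $\xi_{23}$, $t'$ and $\zeta'$ vary independently. If $d\Gamma(X')$ vanished identically, $\Gamma$ would be constant, which its degree $-1$ forbids. The same holds for $X''$.

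The two crossing times are then holomorphic functions that vanish at the chosen point. Their differentials there are nonzero multiples of $d\Delta(\xi_{12})$ and $d\Delta(\xi_{13})$. At nearby points where both are nonreal, they are hitting times for $\Pi(\xi_{12})$ and $\Pi(\xi_{13})$. By Eq. (18) they are not in involution. This completes the proof of (I).

Let us turn to (II). Operators are represented by Weyl symbols. The Moyal bracket with $H_0$ equals the Poisson bracket, and that with the interaction differs from it by finitely many terms of order $\hbar^2$ and higher.

Fix $\Omega$ and a bound $d$ on the degree in the momenta, and let $F_{[\nu]}$ be the part of $F$ of degree $\nu$. Equation (3) expresses $\sum_j\mathbf p_j\cdot\partial F_{[\nu]}/\partial\mathbf r_j$ through the higher parts and the first derivatives of $F_{[\nu+1]}$. The operator $\sum_j\mathbf p_j\cdot\partial/\partial\mathbf r_j$ is injective on polynomials of degree $\nu+1$ in the coordinates and $\nu$ in the momenta, being an $sl_2$ raising operator at weight $-1$. As in the usual prolongation of the Killing equation, all coordinate derivatives of $F_{[\nu]}$ of order $\nu+1$ are therefore determined.

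The derivatives of order at most $\nu$ of all the $F_{[\nu]}$ thus obey a closed linear first-order system. The solutions form a space of finite dimension $m$, and they continue analytically along any complex path avoiding the cones $\mathbf r_{ij}^2=0$. For $\lambda=0$ they are polynomials, by downward induction on $\nu$.

The function $F(\Xi/\eta)$ solves the same problem with $\lambda\to\eta^3\lambda$ and $\hbar\to\eta^2$. Integrate the closed system along rays from a base point. The result solves Eq. (3) exactly when the initial data satisfy certain linear equations, holomorphic in $\eta$, whose rank is the same for all $\eta>0$. Diagonalizing these equations over the convergent power series in $\eta$ gives $m$ solutions

$$F^{(0)}+\eta F^{(1)}+\eta^2F^{(2)}+\dots$$

with linearly independent $F^{(0)}$. The quantum corrections begin at order $\eta^7$. So in both theories $F^{(0)}$ is a polynomial with $\{F^{(0)},H_0\}=i\Omega F^{(0)}$, and

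$$\{F^{(3)},H_0\}-i\Omega F^{(3)}=-\lambda\sum_{i<j}\{F^{(0)},1/r_{ij}\}.\tag{19}$$

Continue $F^{(3)}$ once around the cone of a single pair, and let $f$ be half the difference of the two branches. It solves Eq. (19) with only that pair on the right, so it continues along any path avoiding that cone. The complement of the cone fibers over $\mathbb C\setminus\{0\}$ with a simply connected quadric as fiber. Its loops are therefore classified by the winding number of $\mathbf r_{ij}^2$.

One turn takes $f$ to $-f+G$, where $G$ solves the homogeneous equation and is thus a polynomial. Two turns restore $f$. Along a free trajectory,

$$\frac d{dt}\big(e^{-i\Omega t}f\big)=-\lambda\{F^{(0)},s(t;\xi_{ij})^{-1/2}\},$$

because $F^{(0)}$ is multiplied by $e^{i\Omega t}$ under the flow. Integration along $\gamma$ yields

$$\{F^{(0)},\Pi_\gamma(\xi_{ij})\}=0\tag{20}$$

for every period and every pair. Hence $F^{(0)}$ commutes with all functions obtained from the periods by composition and Poisson brackets. We show, class by class, that $dF^{(0)}$ is then a combination of the differentials of the generators in (II), taken at $\lambda=0$. This is a condition on polynomial minors, so it suffices to verify it on an open set.

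In classes (a)–(c) we count independent functions at $\delta=0$, starting from Eqs. (9) and (12).

- In class (a), $\{\hat\Pi_0,g_3\}_0=-cv/2$ and $\{\hat\Pi_0,cv\}_0=c^2$. This gives $\zeta$, $y$ and $v$.
- In class (b), $\{\hat\Pi_0,g_3\}_0/\hat\Pi_0=-3v/2y$ and $\{\hat\Pi_0,v/y\}_0=3cy$. This gives $c$, $y$ and $v$.
- In class (c), $\{\hat\Pi_0,g_3\}_0=2Mv^2y^3$. This gives $y$ and $v$.

In each case $g_2$ and $g_3+v^2/4$ then give $k$ and $E$, since their Jacobian is $(k-E^2)/3$. In class (b), $c^2/k$ further gives $\zeta$. For small $\delta$ we therefore have five independent functions commuting with $h$ in classes (a), (b), and four commuting with $h$ and $l_z$ in class (c). These numbers are maximal. With $\nabla_{ij}=(\nabla_i-\nabla_j)/\sqrt2$ the phase-space gradient along $\xi_{ij}$, it follows that

$$\nabla_{ij}F^{(0)}=\alpha_{ij}\nabla h(\xi_{ij})+\beta_{ij}\nabla l_z(\xi_{ij}),\tag{21}$$

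where $\beta_{ij}=0$ in classes (a) and (b).

For $N=2$ this is the claim. For $N\geq3$, sum Eq. (21) around a triangle of electrons. The $\nabla_{ij}$ and the $\xi_{ij}$ both add up to zero, and the gradients belonging to two sides are generically independent. Hence $\alpha_{ij}$ and $\beta_{ij}$ are the same for all pairs, which is again the claim.

In class (d), set the smaller frequency equal to 1. Let $I_+,I_-,I_z$ be the oscillator actions, so that $h_Q=\omega_\rho(I_++I_-)+\omega_zI_z$ and $l_z=I_+-I_-$. With $\chi=e^{2it}$ we have $s=\sum_{\nu=-2}^2s_\nu\chi^\nu$, where

$$(s_0,\ s_1s_{-1},\ s_2s_{-2})=\begin{cases}\big(I_++I_-+\frac12I_z,\ I_+I_-,\ \frac1{16}I_z^2\big),&\omega_z/\omega_\rho=2,\\[2pt] \big(\frac12(I_++I_-)+I_z,\ \frac14I_z^2,\ \frac14I_+I_-\big),&\omega_z/\omega_\rho=\frac12.\end{cases}$$

The periods are now exactly elliptic and determine the invariants of the quartic $\chi^2s$:

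$$G_2=\tfrac1{12}(s_0^2-3s_1s_{-1}+12s_2s_{-2})=\tfrac1{48}(h_Q^2\pm3l_z^2),$$

$$G_3=-\tfrac1{16}(s_2s_{-1}^2+s_{-2}s_1^2)+\text{a polynomial in the actions}.\tag{22}$$

The upper sign refers to the ratio 2.

Split $F^{(0)}$ into joint eigenfunctions of the brackets with $h_Q(\xi_{ij})$ and $l_z(\xi_{ij})$, with eigenvalues $i\nu_1$ and $i\nu_2$. The bracket with $G_2$ multiplies each by a constant times $\nu_1h_Q\pm3\nu_2l_z$, without mixing them. Only $\nu_1=\nu_2=0$ can occur, so $F^{(0)}$ commutes with $h_Q(\xi_{ij})$ and $l_z(\xi_{ij})$ separately.

For $N\ge3$, each of the three modes has a vector of relative amplitudes in $\mathbb C^{N-1}$. The functions just found act on these vectors as $iP_{ij}\otimes D$. Here $P_{ij}$ is the projector on the direction of the pair, and $D={\rm diag}(\omega_\rho,\omega_\rho,\omega_z)$ or ${\rm diag}(1,-1,0)$ acts on the mode index. The $P_{ij}$ span all real symmetric matrices, and the products $DD'$ span all diagonal matrices. One commutator thus gives $so(N-1)$ on each mode separately, and a second gives $su(N-1)$.

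Since $SU(N-1)$ is transitive on spheres, $F^{(0)}$ depends on the relative motion only through the three total actions. The monomial $s_2s_{-1}^2$ in Eq. (22) is invariant under the flows of $h_Q$ and $l_z$, but not under that of any other independent combination of the actions. Commutation with $G_3(\xi_{12})$ therefore leaves only the energy and $L_z$.

In class (e), by Eq. (13), $F^{(0)}$ commutes with $h_Q=\bar{\mathbf a}\cdot\mathbf a$ and $h_Q^2-\mathbf l^2=|\mathbf a\cdot\mathbf a|^2$, where $\mathbf a=(\mathbf r_{ij}+i\mathbf p_{ij})/\sqrt2$. We may take $F^{(0)}$ real for this step. The $iP_{ij}$ generate $u(N-1)$, so the same holds when $\mathbf a$ is any complex combination of the relative amplitudes.

Along the flow of $F^{(0)}$, the derivative of $\ln(\mathbf a\cdot\mathbf a)$ is purely imaginary and meromorphic in the coefficients of the combination. It is therefore independent of them, and we can cancel it by subtracting a multiple of the oscillator flow. The remaining motion preserves all scalar products of the relative coordinates and momenta, so it is an infinitesimal rotation. This proves the claim in the last class.

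In every class, then, $F^{(0)}$ is locally constant on the generic complex level sets of the generators. These sets are irreducible. At fixed coordinates the angular momenta are linear in the momenta, and the energy cuts out an irreducible quadric. The one exception is $N=2$ in class (e), where the level set is the product of the conics $I_\pm={\rm const}$ in the plane normal to $\mathbf L$. Hence $F^{(0)}$ is a rational function of the generators. They take all complex values, so this function has no poles and is a polynomial.

Now restore the interaction in $H_{\rm rel}$, symmetrizing the products in the quantum case. The bracket with $H$ acts on the generators by a linear map that does not depend on $\lambda$, so each $F^{(0)}$ becomes an exact solution of Eq. (3). The leading symbols of the generators are algebraically independent, so degree and linear independence are preserved. We obtain $m$ solutions of the form stated in (II), and they exhaust the $m$-dimensional solution space. This proves (II).

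Statement (II) has two direct physical consequences. First, it is a converse of the generalized Kohn theorem [13]. Outside the excluded case, the only frequencies of exact ladder operators of finite order are integer combinations of the three CM frequencies and, in class (e), of the Larmor frequency.

Second, the singlet-triplet mechanism of Ref. [1] is unique. All generators in (II) commute with permutations of the electrons, so they cannot connect orbital states belonging to different total spin. The same holds for $N=2$ at the ratio $1/2$, for operators defined on the whole configuration space. There the flow of $h_Q$ for a time $\pi$, followed by a rotation by $\pi$, exchanges the electrons, so every $F^{(0)}$ is even under exchange. Oddness is one more linear condition holomorphic in $\eta$, and a nonzero odd solution would yield a nonzero odd $F^{(0)}$. A symmetry operator connecting different spins thus exists only for two electrons at $\omega_z/\omega_\rho=2$ with the field zero or along the axis. Any tilt, any lateral deformation or a third electron removes it.

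These results concern exact symmetries. They do not exclude approximate integrals, regular regions of the real phase space, or isolated level crossings.

In summary, the three integrable two-electron dots of Ref. [1] are the only meromorphically integrable ones among all three-dimensional parabolic dots, uniform magnetic fields and electron numbers $N\geq2$. Apart from the two-electron dots with ratios 2 and 1/2, no such system has a classical or quantum symmetry of finite order beyond those generated by the CM motion, the energy and rotations.

---

[1] N. S. Simonović and R. G. Nazmitdinov, Phys. Rev. B **67**, 041305(R) (2003); cond-mat/0211631.

[2] R. Blümel, C. Kappler, W. Quint, and H. Walther, Phys. Rev. A **40**, 808 (1989).

[3] Y. Alhassid, E. A. Hinds, and D. Meschede, Phys. Rev. Lett. **59**, 1545 (1987).

[4] P.-M. Zhang, L.-P. Zou, P. A. Horvathy, and G. W. Gibbons, arXiv:1308.3035.

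[5] M. Dunajski, A. J. Maciejewski, and M. Przybylska, arXiv:2407.11191.

[6] T. Combot, A. J. Maciejewski, and M. Przybylska, Nonlinear Dyn. **107**, 1989 (2022).

[7] W. Szumiński and A. J. Maciejewski, arXiv:2603.20712.

[8] M. Przybylska and A. J. Maciejewski, arXiv:2504.17302.

[9] V. V. Kozlov, Prikl. Mat. Mekh. **42**, 400 (1978).

[10] S. L. Ziglin, Funct. Anal. Appl. **16**, 181 (1982); **17**, 6 (1983).

[11] K. Yagasaki, arXiv:2106.04930.

[12] H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).

[13] W. Kohn, Phys. Rev. **123**, 1242 (1961); L. Brey, N. F. Johnson, and B. I. Halperin, Phys. Rev. B **40**, 10647 (1989).
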